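\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\fob}{\mathfrak{b}}
\newcommand{\foc}{\mathfrak{c}}
\newcommand{\foj}{\mathfrak{j}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\fou}{\mathfrak{u}}
\newcommand{\scrS}{\mathscr{S}}
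\renewcommand{\P}{\mathscr{P}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\trop}{{\operatorname{trop}}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Periods of higher weight in toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%===========================================================
\section*{Introduction}

The enumerative predictions of mirror symmetry are read off from the
periods of a holomorphic volume form near a maximally unipotent
degeneration. The periods growing like $\log t$ give the canonical
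coordinates. Curve counts appear in the periods of higher weight,
which involve $(\log t)^p$ with $p\ge2$. Gross and Siebert \cite{GS11}
glue such degenerations from a wall structure on an integral affine
manifold with singularities. They conjectured that their parameter
$t$ is canonical, and that the enumerative predictions can be
expressed explicitly through the wall structure
\cite[Conjecture~0.2]{GS11}.

Ruddat and Siebert proved the first statement. They lift a tropical
$1$-cycle to an $n$-cycle and show that the exponentiated period is a
monomial \cite[Theorem~0.4]{RS14}. In \cite{RS20} they extend this to
walls that are not normalized, and deduce that the canonical families
are analytic. For higher weight, the leading asymptotics of periods
over tropically constructed cycles are known for toric hypersurfaces
\cite{AGIS20}, \cite{Ya26}; see \cite{Wa20} for local mirror symmetry.
The closest result to ours is due to van Garrel and Siebert
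\cite{vGS26}. For the mirror of $K_{\PP^2}$, which is governed by a
single slab function, they express a renormalized period of higher
weight to all orders in terms of that function. They expect a
generalization to all threefolds of \cite{GS11}, and possibly to
higher dimensions.

We extend the formula of Ruddat and Siebert from tropical $1$-cycles
to tropical $p$-cycles, to all orders in $t$ and in every dimension.
For $p=2$ the cycle may cross the discriminant. This is enough to
determine all periods of the projective Calabi-Yau threefolds with
simple singularities constructed in \cite{GS11}.

Let $(B,\P,\varphi)$ be a polarized tropical manifold of dimension
$n$, with $B$ closed, connected and oriented. Write $\Delta$ for the
discriminant, $i:B\setminus\Delta\to B$ for the inclusion, and
$\Lambda$, $\check\Lambda$ for the integral tangent and cotangent
vectors. Let $\foX$ be a formal degeneration from \cite{GS11} with
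intersection complex $(B,\P,\varphi)$. Its reduction $X_k$ over
$A_k=\CC[t]/(t^{k+1})$ is glued from a wall structure $\scrS_k$. This
is a refinement of $\P$ whose cells of codimension $0$, $1$ and $2$
are called \emph{chambers}, \emph{walls} and \emph{joints}. Each wall
$\fop$ carries a function $f_\fop$. Walls in the codimension one
skeleton of $\P$ are \emph{slabs}. As in \cite{RS14}, periods are
taken on the fibres $X_t$ of an analytic extension of order $k$, with
its canonical volume form $\Omega$ (\S\ref{subsec-extension}). The
gluing data $s$ and the polarization combine to a class
\[
\omega=\log s+c_1(\varphi)\log t
\]
of degree one with coefficients in $i_*\check\Lambda\otimes\CC$
(\S\ref{subsec-omega}).

\begin{definition}
A \emph{tropical $p$-cycle} is a piecewise linear $p$-cycle in $B$
with coefficients in $i_*\ext{p}\Lambda_\QQ$. We always take it
transverse to $\Delta$ and to the cells of $\scrS_k$. Suppose an
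oriented simplex with coefficient $\xi$ meets a cell $\foc$ of
codimension $p$ at $x\notin\Delta$. The \emph{multiplicity} at $x$ is
\[
\mult_x=\langle d_1\wedge\ldots\wedge d_p,\xi\rangle,
\]
where $d_1,\ldots,d_p$ is a basis of $\Lambda_\foc^\perp$ whose
product is positive on the simplex.
\end{definition}

Such cycles are studied in \cite{CBM14} and \cite{Ru21}. In
\S\ref{sec-lift} we lift the tropical cycles $\beta_\trop$ of the
theorems below to flat families of classes $\beta\in H_n(X_t,\QQ)$.
They are generically fibred in $(n-p)$-tori over $\beta_\trop$.

Let $x\notin\Delta$ be an interior point of a cell $\foc$ of
$\scrS_k$ of codimension $p$. The chambers at $x$ form a complete fan
in the normal space of $\foc$. By consistency of $\scrS_k$, there is a
piecewise linear function $\psi_x$ on this fan, with values in a ring
of Laurent series, whose kink along each wall $\fop$ is $\log f_\fop$.
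Let $\Vol$ be the volume polynomial of the fan. It is homogeneous of
degree $p$, and on a real convex function it returns the volume of
the polytope of slopes. Let $\CT$ denote the constant term in the
torus variables. See \S\ref{subsec-weights} for details.

\begin{definition}\label{def-weight}
The \emph{weight} of $\scrS_k$ at $x$ is
$\wt(x)=\CT\big(\Vol(\psi_x)\big)\in A_k$.
\end{definition}

\begin{theorem}\label{thm-A}
For each $j$ there is a class
$J_j\in H^j(B\setminus\Delta,\ext{j}\check\Lambda\otimes A_k)$ whose
value on a tropical $j$-cycle is $\sum_x\mult_x\wt(x)$, summed over
its intersection points with the cells of codimension $j$. We have
$J_0=1$ and $J_1=0$. For every $p$ and every tropical $p$-cycle
$\beta_\trop$ in $B\setminus\Delta$,
\[
\int_\beta\Omega\equiv(2\pi i)^{n-p}\,
\big\langle e^\omega\cup(1+J_2+\ldots+J_n),\beta_\trop\big\rangle
\mod t^{k+1}.
\]
\end{theorem}

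\begin{proof}
See Lemma~\ref{lem-local} and \S\ref{subsec-proofA}.
\end{proof}

For $p=1$ this is the logarithm of the formula in \cite{RS14}, up to
the orientation of $\beta$ and a rational multiple of the vanishing
cycle.

A tropical $2$-cycle usually cannot be moved off $\Delta$. Call
$x\in\Delta$ a \emph{focus-focus point} if it is interior to an
$(n-2)$-simplex of $\Delta$ and the local monodromy is a primitive
shear. At such a point the slab function reads $f=1+z+h$, where $1$
and $z$ are the terms dominating on the two sides of $\Delta$. It has
a unique root $z=-e^{-r}$ near $z=-1$, given by
\begin{equation}\label{eq-r}
r=\sum_{j\ge1}\frac{(-1)^{j+1}}{j}\,
\Res_{z=-1}\Big(\frac{h}{1+z}\Big)^j\frac{dz}{z}.
\end{equation}
This is a series in $t$ and the other $n-2$ variables of the slab. The
multiplicity of a $2$-cycle at $x$ is defined in \S\ref{subsec-ff}.

\begin{theorem}\label{thm-B}
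Let $\beta_\trop$ be a tropical $2$-cycle meeting $\Delta$ only in
focus-focus points. Then
\[
\int_\beta\Omega\equiv(2\pi i)^{n-2}
\Big(\tfrac12\langle\omega^2,\beta_\trop\rangle+J(\beta_\trop)\Big)
\mod t^{k+1},
\]
where $J(\beta_\trop)=\sum_x\mult_x\wt(x)$ is summed over the
intersection points with the joints and with $\Delta$. The weights are
as follows.
\begin{enumerate}
\item
Let $x$ lie in a joint $\foj$. Let $\fop_1,\fop_2,\ldots$ be the walls
crossed by a counterclockwise loop around $\foj$, and $d_a$ their
primitive conormals, positive in the direction of crossing. Let $L_a$
be the part of $\log f_{\fop_a}$ with exponents tangent to $\foj$. Then
\[
\wt(x)=\frac12\sum_{a<b}\det(d_a,d_b)\,\CT(L_aL_b).
\]
\item
For $x\in\Delta$ we have $\wt(x)=-\frac12\CT(r^2)$, with $r$ as in
\eqref{eq-r}.
\end{enumerate}
If $B$ is simple, every class in $H_2(B,i_*\ext2\Lambda_\QQ)$ is
represented by such a cycle.
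\end{theorem}

\begin{proof}
See \S\ref{subsec-joint} and \S\ref{subsec-proofB}.
\end{proof}

If $B$ is simple and $X_0$ is projective, one analytic family serves
for all $k$. The two theorems then become identities of convergent
series (Corollary~\ref{cor-exact}). For $n=3$ we identify
$H_2(B,i_*\ext2\Lambda_\QQ)$ with $H^1(B,i_*\check\Lambda_\QQ)$ by
Poincar\'e duality. The cup product gives a cubic form on this space.

\begin{theorem}\label{thm-C}
Let $n=3$, with $B$ simple and $X_0$ projective. Then $J$ defines a
linear map $H^1(B,i_*\check\Lambda_\CC)\to t\CC\{t\}$. Put
$\partial=t\frac{d}{dt}$ and define $F\in t\CC\{t\}$ by
$\partial F=J(c_1(\varphi))$. The space of all periods of $\Omega$
over $H_3(X_t,\CC)$ is spanned by
\[
1,\qquad \langle\omega,a\rangle,\qquad \tfrac12\omega^2b+J(b),\qquad
\tfrac16\omega^3+J(\omega)-2F,
\]
for $a\in H_1(B,i_*\Lambda_\QQ)$ and
$b\in H^1(B,i_*\check\Lambda_\QQ)$. The Yukawa coupling is
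\[
\int_{X_t}\Omega\wedge\nabla_\partial^3\Omega
=\pm(2\pi i)^3\big(c_1(\varphi)^3+\partial^3F\big).
\]
\end{theorem}

\begin{proof}
See \S\ref{sec-threefolds}.
\end{proof}

Thus each coefficient of the instanton part $F$ of the prepotential is
an explicit finite sum over the joints and the discriminant.

\begin{remark}[Tropical curves]
Terms $\log(1-Az^m)$ of $L_a$ and $\log(1-A'z^{-m})$ of $L_b$
contribute the dilogarithm $\Li_2(AA')$ to $\CT(L_aL_b)$. Monomials on
walls are usually pictured as tropical discs. Two discs with opposite
outgoing directions join to a closed tropical curve running along the
joint. In this sense Theorem~\ref{thm-C} is a precise form of
\cite[Conjecture~0.2\,(2)]{GS11} for threefolds.
\end{remark}

\begin{remark}[What is not proved]
We do not treat $p$-cycles meeting $\Delta$ for $p\ge3$. For $n\ge4$
our formulas therefore need not give all periods. For $n=3$ the
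period over the last rational cycle is determined only up to an
additive constant. We do not identify $F$ with a Gromov-Witten
potential.
\end{remark}

The method differs from the explicit chains of \cite{RS14}. We average
the logarithms of the chamber coordinates by a partition of unity and
use the result to write down a form Poincar\'e dual to $\beta$. Walls
are also spread out into differential forms, for another purpose, in
\cite{CLM22}.

\begin{convention}
We work analytically. Congruences of periods take place in
$\CC\{t\}[\log t]$. Forms with values in $\ext{\bullet}\check\Lambda$
are multiplied in each factor, with no extra sign. Hence a
$\check\Lambda$-valued $1$-form $G$ satisfies
$\langle G^p/p!,e_1\wedge\ldots\wedge e_p\rangle
=G(e_1)\wedge\ldots\wedge G(e_p)$.
\end{convention}

%===========================================================
\section{Key example: the local projective plane}

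We first evaluate the weight on $\Delta$ in a case where the answer is
known. Here $B$ is not compact, and the example is not used later. The
normalized slab function for the mirror of $K_{\PP^2}$ is \cite{GS14}
\[
f=c+z+w+\frac{t}{zw},\qquad c=1-2t+5t^2-32t^3+\ldots.
\]
The discriminant is a triangle with three legs. Consider the edge
separating the regions where $1$ and $z$ dominate. Put $w=cY$ and
$y=t/c^3=t+6t^2+9t^3+\ldots$. Solving the quadratic equation $f=0$
for $z$ gives
\[
-r=\log c+\log(1+Y)-\sum_{j\ge1}\frac1{2j}\binom{2j}{j}
\frac{y^j}{Y^j(1+Y)^{2j}}=:\sum_{j\in\ZZ}c_jY^j.
\]
The normalization of $f$ says that $c_0=0$. The next coefficients are
\begin{align*}
c_1&=1-3y+30y^2+\ldots,& c_{-1}&=-y+6y^2-70y^3+\ldots,\\
c_2&=-\tfrac12+4y+\ldots,& c_{-2}&=-\tfrac32y^2+20y^3+\ldots,\\
c_3&=\tfrac13+\ldots,& c_{-3}&=-\tfrac{10}3y^3+\ldots.
\end{align*}
The weight of the edge is therefore
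\[
-\sum_{j>0}c_jc_{-j}=y-\frac{39}4y^2+\frac{1216}9y^3+\ldots
=t-\frac{15}4t^2+\frac{244}9t^3+\ldots.
\]
Each edge of the triangle corresponds to a line in $\PP^2$. The three
weights add up to $\sum_d dN_dt^d$ with $N_1=3$, $N_2=-\frac{45}8$ and
$N_3=\frac{244}9$. These are the first Gromov-Witten invariants of
$K_{\PP^2}$ \cite{CKYZ99}. In \cite{vGS26} they are extracted from $f$
by a different operation, which is linear in $\log f$.

In general there is a second source of corrections. Suppose two walls
with functions $1-Az^m$ and $1-A'z^{-m}$ cross along a joint tangent
to $m$. The slopes of $\psi_x$ then form a parallelogram with sides
$d_1\log(1-Az^m)$ and $d_2\log(1-A'z^{-m})$. Each side has constant
term zero, so a tropical $1$-cycle sees neither wall. The area has
constant term $|\det(d_1,d_2)|\Li_2(AA')$.

%===========================================================
\section{Wall structures, weights and analytic extensions}

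\subsection{Wall structures}\label{subsec-walls}
As in \cite[\S1.1]{GS11}, the barycentres of the cells of $\P$ are
chosen generically. Then joints meet $\Delta$ in dimension less than
$n-2$. We include in $\Delta$ only those $(n-2)$-simplices around
which the monodromy is non-trivial.

Write $X_\tau\subset X_0$ for the stratum of $\tau\in\P$, and
$Z\subset X_0$ for the log singular locus. For a maximal cell
$\sigma$, let $I_\sigma$ be the ideal of functions vanishing to order
greater than $k$ along $X_\sigma$. Put
$I_\tau=\sum_{\sigma\supset\tau}I_\sigma$. For
$x\in\Int\tau\setminus\Delta$ let $P_x$ be the monoid of the toric
local model along $X_\tau$. Its monomials are written $z^mt^j$, and we
call $m\in\Lambda_x$ the exponent. Choose a vertex $v$ of $\tau$ whose
closed barycentric star contains $x$, and let $K_x$ be the tangent
cone of $\tau$ at $v$.

We use the following properties of the construction in
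\cite[\S\S2--3]{GS11}; see also \cite[\S2]{RS14} and
\cite[Appendix~A]{GHS22}.
\begin{enumerate}
\item[(W1)]
A chamber $\fou\subset\sigma$ containing $x$ provides a toric chart
$z_\fou^mt^j$, with monoid $P_x$, for the log space
$V(I_\sigma)\subset X_k$ along the big torus of $X_\tau$ minus $Z$.
The canonical form is
$\Omega=\dlog z_\fou^{e_1}\wedge\ldots\wedge\dlog z_\fou^{e_n}$ for an
oriented basis $e_1,\ldots,e_n$.
\item[(W2)]
Let a wall $\fop\ni x$ separate $\fou$ from $\fou'$, with primitive
conormal $d$ positive on $\fou'$. Up to a factor in $1+I_\tau$,
\[
z_{\fou'}^m=q_{\fou\fou'}(m)\,f_\fop^{\langle d,m\rangle}\,z_\fou^m.
\]
For a slab with kink $\kappa$, the factor $q_{\fou\fou'}(m)$ is
$t^{\kappa\langle d,m\rangle}$ times a $\CC^\times$-valued character.
For other walls it is $1$. The terms of $f_\fop-1$ lie in $\CC[P_x]$
and have exponents tangent to $\fop$. Each of them vanishes on
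$X_\tau$ or has exponent in $K_x\setminus\{0\}$.
\item[(W3)]
Normalization: $\log f_\fop$ has no term $t^j$ with $j\le k$.
\item[(W4)]
A slab $\fob$ in $\rho\in\P$ gives an open subset of $X_k$ with ring
\[
A_k[\Lambda_\rho][Z_+,Z_-]/(Z_+Z_--t^\kappa f_\fob).
\]
Up to constants, its generators are monomials of the two adjacent
chambers. Modulo $t$ and up to a monomial factor, $f_\fob$ depends
only on $\rho$. The normal fan of its Newton polytope is a coarsening
of that of $\rho$, and the edges of this polytope are the monodromy
vectors.
\item[(W5)]
The wall functions of $\scrS_{k+1}$ and $\scrS_k$ agree modulo the
ideals $I_\tau$ of order $k$. An absent wall counts as having function
$1$.
\end{enumerate}

\subsection{The weights}\label{subsec-weights}
Let $R_x$ be the completion of $\CC[P_x]/I_\tau$ consisting of series
with exponents in finitely many translates of $K_x$. By (W2) it
contains $\log f_\fop$ for $\fop\ni x$. The constant term
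$\CT:R_x\to A_k$ is the coefficient of $z^0$.

The constant term does not depend on the chamber used to write an
element. Indeed, crossing $\fop$ is the exponential of the derivation
$(\log f_\fop)\partial_d$, where $\partial_dz^m=\langle d,m\rangle z^m$.
If $\langle d,m\rangle=0$, no element in the image of $z^m\partial_d$
has a constant term.

The composition of the maps (W2) around a joint is the identity. On
$X_\tau$ every $f_\fop$ tends to $1$ at the point $X_v$. Hence the
factors $q_{\fou\fou'}$ form a cocycle by themselves, and so do the
factors $f_\fop^{\langle d,m\rangle}$. For any two chambers at $x$ we
may thus put
\begin{equation}\label{eq-ell}
\ell_{\fou\fou'}=\sum_a d_a\otimes\log f_{\fop_a}
\in\check\Lambda_x\otimes R_x,
\end{equation}
summed over the walls crossed by a path from $\fou$ to $\fou'$ near
$x$. All summands are written in one chart. If $x\in\Int\foc$ then
$\ell_{\fou\fou'}\in\Lambda_\foc^\perp\otimes R_x$.

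Fix $\fou$. The function $\psi_x$ is the piecewise linear function on
$(\Lambda_x/\Lambda_\foc)_\RR$ with slope $\ell_{\fou\fou'}$ on
$\fou'$. For a real piecewise linear function $\psi$ on the same fan,
let $\tilde\psi$ be its convolution with a bump function of mass one.
Put
\[
\Vol(\psi)=\int\det\Hess\tilde\psi,
\]
computed in integral coordinates. The integrand has compact support,
and by Stokes' theorem the integral does not depend on the bump
function. It is a homogeneous polynomial in the slopes, so it can be
evaluated on $\psi_x$. This completes Definition~\ref{def-weight}. As
$K_x$ is strictly convex, the weights in positive codimension are
divisible by $t$.

Let $(\chi_\fou)$ be a partition of unity on a relatively compact open
subset of $B\setminus\Delta$. We always take the support of
$\chi_\fou$ so close to $\fou$ that chambers whose supports share a
point have a common point nearby. Define
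\begin{equation}\label{eq-Jform}
\mathbf J_j=\frac1{j!}\,
\CT\Big(\sum_{\fou'}d\chi_{\fou'}\otimes\ell_{\fou\fou'}\Big)^j.
\end{equation}
This form is independent of $\fou$ since $\sum d\chi_{\fou'}=0$. It is
closed, being locally a combination of products of the
$d\chi_{\fou'}$ with constant coefficients.

\begin{lemma}\label{lem-local}
The integral of $\mathbf J_j$ over a tropical $j$-cycle in
$B\setminus\Delta$ is $\sum_x\mult_x\wt(x)$. Moreover
$\mathbf J_0=1$ and $\mathbf J_1=0$.
\end{lemma}

\begin{proof}
Linear interpolation shows that the class of $\mathbf J_j$ does not
depend on the partition of unity. Near a cell $\foc$ of codimension
less than $j$, the sum in \eqref{eq-Jform} takes values in
$\Lambda_\foc^\perp$, so its $j$-th power vanishes. For a sufficiently
sharp partition, the integral thus localizes at the points $x$ where
the cycle meets a cell of codimension $j$.

Near such a point, take $\chi_{\fou'}$ to be the convolution of the
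indicator function of $\fou'$ with a bump function on the normal
space. Then $\sum\chi_{\fou'}\ell_{\fou\fou'}$ is the differential of
$\tilde\psi_x$. In the affine coordinates $y_1,\ldots,y_j$ with
differentials $d_1,\ldots,d_j$ we get
\[
\mathbf J_j=\CT(\det\Hess\tilde\psi_x)\,dy_1\wedge\ldots\wedge dy_j
\otimes d_1\wedge\ldots\wedge d_j.
\]
This integrates to $\mult_x\wt(x)$. The vanishing of $\mathbf J_1$ is
(W3).
\end{proof}

\subsection{Focus-focus points}\label{subsec-ff}
Let $x$ be a focus-focus point in the cell $\rho\in\P$. Call the two
sides of $\Delta$ in $\rho$ \emph{left} and \emph{right}, and the two
sides of $\rho$ \emph{lower} and \emph{upper}. Let
$e_1\in\Lambda_\rho$ be the monodromy vector pointing from left to
right. Let $e_2$ be a generator of $\Lambda/\Lambda_\rho$ pointing
upwards.

By (W4), the slab function on the left is $f=1+z+h$, with $z$ a
constant multiple of $z^{e_1}$. The slab function on the right is
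$f/z$. Complete $z$ to coordinates $(z,w)$ on the torus of $\rho$.
Modulo $t$, the exponents of $w$ in $h$ lie in an open half-space.
Hence \eqref{eq-r} makes sense and $\CT(r^2)\in tA_k$.

If a tropical $2$-cycle passes through $x$, choose the labels so that
the boundary of a small disc of the cycle runs through lower, right,
upper, left. Its coefficient $\xi$ is monodromy invariant. Therefore
\[
\xi=\mult_x\cdot\,e_1\wedge e_2+\xi',\qquad
\xi'\in\ext2\Lambda_{\rho,\QQ},
\]
and this equation defines $\mult_x$.

\subsection{The class $\omega$}\label{subsec-omega}
Let $B_1$ be the union of $B\setminus\Delta$ and the focus-focus
points. Near a focus-focus point use the coordinates $z,w,Z_\pm$, with
$t^\kappa$ absorbed into $Z_-$. In these coordinates the factors
$q_{\fou\fou'}$ are trivial both on the left and on the right. So the
cocycle $(q_{\fou\fou'})$ defines a class
\[
s\cdot t^{c_1(\varphi)}\in
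H^1\big(B_1,i_*\check\Lambda\otimes(\CC^\times\times t^\ZZ)\big).
\]
The image of $s$ in $H^2(B_1,i_*\check\Lambda)$ is torsion. Hence
there are an integer $N>0$ and a class
$\log s\in H^1(B_1,i_*\check\Lambda\otimes\CC)$ with
$\exp(N\log s)=s^N$. We fix them, and put
$\omega=\log s+c_1(\varphi)\log t$.

\subsection{Analytic extensions}\label{subsec-extension}
Let $\kappa_0$ be the largest kink of $\varphi$. An \emph{analytic
extension of order $k$} is a proper flat family $\shX$ over a disc
with an isomorphism to $\foX$ modulo $t^{k+\kappa_0+1}$, subject to
two conditions. Along $X_0\setminus Z$ the family is toroidal and
induces the given log structure on $X_k$. It also carries a relative
holomorphic volume form $\Omega$ extending the canonical one on $X_k$.

Suppose that $B$ is simple and that $X_0$ is projective, meaning that
the polarizations of its components glue. The analyticity theorem of
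\cite{RS20} says that $\foX$ is then the completion of a proper flat
analytic family, with the same parameter $t$. By the theorem on formal
functions this family has a relative volume form. We normalize it to
have period $(2\pi i)^n$ over the vanishing torus. The result is an
extension of every order.

%===========================================================
\section{From tropical cycles to homology classes}\label{sec-lift}

Fix a tropical $p$-cycle $\beta_\trop$ as in Theorem~\ref{thm-A} or
Theorem~\ref{thm-B}.

\subsection{The charts}\label{subsec-charts}
Around each point of $\beta_\trop\cap\Delta$ choose a small \emph{box}
$Q=D\times I$. Here $D$ is a closed disc and $I$ is an open
$(n-2)$-ball, with $\beta_\trop\cap Q=D\times\{0\}$ and
$\Delta\cap Q=\{0\}\times I$. The only wall meeting $Q$ is one slab.
Let $U$ be a thin open neighbourhood of $\beta_\trop$ whose part over
$D$ is $Q$. Let $U^\circ$ be the complement in $U$ of the sets
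$\Int D\times I$. Choose a cutoff function $\zeta$ on $D$ that is $0$
near the centre and $1$ near $\partial D$. Give $U$ a smooth structure
that is the affine one except where $\zeta=0$.

The next lemma is proved in the appendix.

\begin{lemma}\label{lem-mu}
Suppose the boxes are small enough. Let $C\subset B\setminus\Delta$ be
compact and $\delta>0$. There is a continuous map $\mu:X_0\to B$ with
$\mu(X_\tau)=\tau$, whose fibres are the orbits of the compact tori,
with the following properties.
\begin{enumerate}
\item
For $x\in C$ and a slab $\fob\ni x$, the absolute values of the terms
of $f_\fob-1$ sum to less than $\delta$ on $\mu^{-1}(x)$.
\item
Near $\mu^{-1}(\overline Q)$, the functions $(z,w)$ take values in a
polyannulus on which the absolute values of the terms of $h|_{t=0}$
sum to less than $\delta$. Its first factor contains
$\frac12\le|z|\le2$.
\end{enumerate}
\end{lemma}

We take $\delta$ small, and we take for $C$ the closure of the union
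of $U^\circ$ and the supports of the functions $\zeta$.

Let $x\in C$ lie in the chamber $\fou\subset\sigma$. We claim that the
$z_\fou^m$ lift to a neighbourhood of $\mu^{-1}(x)$ in $\shX$, as
meromorphic functions that are invertible off $X_0$. Local lifts exist
because $\shX$ is toroidal. Along $X_\sigma$ they form a torsor under
$1+I_\sigma\cong I_\sigma$. The real torus $\mu^{-1}(x)$ has a basis
of Stein neighbourhoods in its stratum, hence in $\shX$ \cite{Siu76}.
So the torsor is trivial near $\mu^{-1}(x)$. We lift a basis of
$\Lambda_x$ and extend multiplicatively.

On a box we lift the functions $z,w,Z_\pm$ of (W4), taken at order
$k+\kappa_0$, to a Stein neighbourhood. By flatness
$Z_+Z_-=t^\kappa\tilde f$, with $\tilde f\equiv f$ modulo $t^{k+1}$.
By Lemma~\ref{lem-mu},(2) and Rouch\'e's theorem,
$f=e^u(1+e^rz)$ for small $t$. Here $u(z,w,t)$ and $r(w,t)$ are small
and holomorphic on the polyannulus. The residue theorem shows that $r$
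is given by \eqref{eq-r}. Change $r$ by a multiple of $t^{k+1}$ so
that this factorization holds for $\tilde f$, and absorb $t^\kappa$
into $Z_-$. For $t\neq0$ we obtain
\begin{equation}\label{eq-box}
Z_+Z_-=e^u(1+z'),\qquad z'=e^rz.
\end{equation}
In particular $X_t$ is smooth here. On the lower half of the box we
use the chart $(z,y,w)$ with $y=Z_-^{-1}$. On the upper half we use
$(z,Z_+,w)$. The monomial with exponent $e_2$ on the upper half is
$Z_+$ if $e_2$ is transported on the left, and $Z_+/z$ if it is
transported on the right.

By compactness, we can subdivide the chambers meeting $\overline U$ so
that each new chamber $\fou$ has a single lifted chart $z_\fou$ near
$\mu^{-1}(\fou\cap C)$. The two halves of each slightly enlarged box
are among the new chambers. By Lemma~\ref{lem-mu},(1), the series
\eqref{eq-ell} converges on $\mu^{-1}(x)$ for
$x\in\fou\cap\fou'\cap C$. It is the reduction modulo $I_\tau$ of a
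unique holomorphic logarithm of $z_{\fou'}/(q_{\fou\fou'}z_\fou)$. We
denote this logarithm by $\ell_{\fou\fou'}$ as well. These functions
form a cocycle.

Represent $\omega$ by a cocycle $\omega_{\fou\fou'}$ with
$\exp(N\omega_{\fou\fou'})=q_{\fou\fou'}^N$. Here we treat each box as
a single set of the cover, so the cocycle vanishes between its two
halves.

Choose a partition of unity $(\chi_\fou)$ on $U$, so sharp that the
functions above are defined over the relevant supports. On a box only
the two halves contribute. We write $\chi$ for the function of the
upper half and take it to depend only on the point of $D$. Extend
$\mu$ to a continuous map $\pi$ from a neighbourhood of $X_0$ to $B$,
smooth over $U$ away from $X_0$. By properness, for $|t|$ small all our
functions are defined on the corresponding preimages under $\pi$.

\subsection{The forms away from the discriminant}
Let $\log z_\fou$ be the $\check\Lambda_\CC$-valued multi-valued
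function $m\mapsto\log z_\fou^m$. Suppressing $\pi^*$, put
\begin{equation}\label{eq-global}
\ell=\log z_\fou+\sum_{\fou'}\chi_{\fou'}\,
(\omega_{\fou\fou'}+\ell_{\fou\fou'}).
\end{equation}
A change of $\fou$ or of the branch of $\log z_\fou$ changes $\ell$ by
a constant in $\frac{2\pi i}N\check\Lambda$. So $e^{N\ell}$ and
$d\ell$ are globally defined over $U\cap C$. To a local section $\xi$
of $\ext p\Lambda$ over $U^\circ$ we attach the closed $p$-form
\[
\Psi(\xi)=\big\langle(d\ell)^p/p!,\xi\big\rangle.
\]

\subsection{Extension over the boxes}\label{subsec-boxes}
Let $p=2$. For $m\in\Lambda_\rho$ we have $\ell(m)=\log z^m$ on a box.
Hence $\Psi(\xi')$ extends holomorphically over the box for
$\xi'\in\ext2\Lambda_\rho$.

It remains to extend $\Psi(e_1\wedge e_2)=d\ell_1\wedge d\ell_2$, where
$\ell_a=\ell(e_a)$. Within the support of $\zeta$, the function $\chi$
passes from $0$ to $1$ in two thin strips along the slab. Give the
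left strip the index $a=0$ and the right strip the index $a=1$. We
have $|z'|<1$ over the left strip and $|z'|>1$ over the right one. On
the respective strips define
\begin{align*}
g_0&=u+\log(1+z'),& H_0&=rg_0+\Li_2(-z'),\\
g_1&=u+r+\log(1+1/z'),& H_1&=rg_1-\tfrac12r^2-\Li_2(-1/z').
\end{align*}
Then $Z_+=e^{g_0}y$ on the left and $Z_+/z=e^{g_1}y$ on the right. So
$\ell_1=\log z$ and $\ell_2=\log y+\chi g_a$. Put
\begin{equation}\label{eq-theta}
\theta=r\dlog y+\chi g_a\dlog z+d(\chi H_a).
\end{equation}
Where $\chi=0$, this is $r\dlog y$ for both values of $a$. Where
$\chi=1$, use $d\Li_2(-z')=-\log(1+z')\dlog z'$ and
$d\Li_2(-1/z')=\log(1+1/z')\dlog z'$. For both values of $a$ one finds
\[
\theta=r\dlog Z_++u\dlog z'.
\]
Thus $\theta$ is a smooth form over the whole support of $\zeta$.

By \eqref{eq-box}, the form
\[
\Psi_0=\dlog z'\wedge\dlog y=-\frac1{z'}\,d(e^{-u}Z_+)\wedge dZ_-
\]
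is holomorphic over the entire box. Differentiating \eqref{eq-theta}
gives $d\ell_1\wedge d\ell_2=\Psi_0-d\theta$. The required closed
extension is therefore
\begin{equation}\label{eq-Psi}
\Psi(e_1\wedge e_2)=\Psi_0-d(\zeta\theta).
\end{equation}

\subsection{The class $\beta$}
Let $\eta$ be a smoothing of the current $\beta_\trop$. It is a closed
$(n-p)$-form with compact support in $U$ and values in
$i_*\ext p\Lambda_\RR$. Our sign convention is
$\int_U\phi\wedge\eta=\int_{\beta_\trop}\phi$ for closed $p$-forms
$\phi$ with values in the dual. Put
\begin{equation}\label{eq-gamma}
\gamma=(2\pi i)^{-p}\,\Psi\wedge\pi^*\eta,
\end{equation}
where $\Psi$ is applied to the values of $\eta$. This is a closed
$n$-form with compact support in the smooth locus of $X_t$. Define
$\beta$ to be its Poincar\'e dual, so that
$\int_\beta\Omega=\int_{X_t}\gamma\wedge\Omega$.

The form $\gamma$ is also closed on the total space over the universal
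cover of the punctured disc. Hence $\beta$ is flat. Suppose
$\xi=e_1\wedge\ldots\wedge e_p$ for part of a basis. On a torus fibre,
$(2\pi i)^{-p}\Psi(\xi)$ is then dual to the subtorus where
$z^{e_1},\ldots,z^{e_p}$ have constant arguments. So $\beta$ is a lift
of the same kind as in \cite[\S3]{RS14}.

\begin{lemma}\label{lem-rational}
The class $\beta$ is rational.
\end{lemma}

\begin{proof}
Cohomology of spaces over $U$ is taken with supports that are compact
in the base, unless we say otherwise. Let $E\to U^\circ$ be the bundle
$\check\Lambda\otimes\CC^\times$. Over $U^\circ$, the form $\gamma$ is
the pull-back under $e^{N\ell}$ of the form $\gamma_E$ obtained by
replacing $d\ell$ with $N^{-1}\dlog z$. Fibrewise squaring acts by
$2^j$ on the $j$-th row of the Leray spectral sequence of $E$. Hence
its $2^p$-eigenspace in $H^n(E,\QQ)$ is
$H^{n-p}_c(U^\circ,\ext p\Lambda_\QQ)$. The class of $\gamma_E$ lies in
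the complexification of this eigenspace and corresponds to
$\pm N^{-p}[\eta]$. It is therefore rational. This proves the lemma if
there are no boxes.

For a box $Q$, let $M$ be the manifold of tuples
$(Z_+,Z_-,z',w,r,u)\in\CC^2\times(\CC^\times)^{n-1}\times\CC^2$ with
$Z_+Z_-=e^u(1+z')$. Let $E_Q\subset Q\times M$ be the open subset
defined by the following conditions over the support of $\zeta$:
\begin{itemize}
\item $Z_-\ne0$ below the strips and $Z_+\ne0$ above them;
\item $|z'|<1$ on the left strip and $|z'|>1$ on the right strip.
\end{itemize}
The formulas of \S\ref{subsec-boxes} make sense on $E_Q$. Attach each
$E_Q$ to $E$ over $\partial D\times I$ by the map $e^{N\ell}$. We
obtain a space $\hat E\to U$ with a piecewise smooth closed form
$\hat\gamma$. The part of $X_t$ over $U$ maps to $\hat E$, and
$\hat\gamma$ pulls back to $\gamma$. It suffices to show that
$[\hat\gamma]$ is rational.

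The space $E_Q$ is homotopy equivalent to $M$, that is, to the product
of a nodal $2$-torus and $(S^1)^{n-2}$. Its part $\partial E_Q$ over
$\partial D\times I$ is homotopy equivalent to the torus bundle over a
circle with focus-focus monodromy. In ordinary cohomology, the
restriction from $E_Q$ to $\partial E_Q$ is injective in degree two.
Its cokernel in degree one is spanned by the class of the base circle.
So $H^2(E_Q,\partial E_Q)$ is pulled back from $H^2(D,\partial D)$.
It follows that the kernel of $H^n(\hat E)\to H^n(E)$ is pulled back
from $H^n_c(U)$. Since $[\gamma_E]$ is rational, $[\hat\gamma]$ is the
sum of a rational class and a class from $H^n_c(U,\CC)$. We may assume
$U$ connected. It then remains to see that $\hat\gamma$ has rational
integral over one section of $\hat E$.

Over a box take $Z_-=1$, $w=1$ and $r=u=0$. Take $z=z'$ to be a
positive function on $D$ that is less than $1$ on the left strip and
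greater than $1$ on the right strip. Then $\ell$ is real on
$\partial D\times I$, and we extend it to a section of
$\check\Lambda_\RR$ over $U^\circ$. There $\Psi(\xi)$ has the primitive
$\frac12\langle\ell\,d\ell,\xi\rangle$. By Stokes' theorem,
$\int_{\beta_\trop}\Psi$ is a sum of one term for each box. The
component $\xi'$ contributes nothing, because its primitive extends
over $D$.

On our section $\Psi_0=0$ and $\theta=\ell_2d\ell_1+d(\chi H_a)$. So
$e_1\wedge e_2$ contributes
\[
-\oint_{\partial D}\Big(\theta+\tfrac12(\ell_1d\ell_2-\ell_2d\ell_1)\Big)
=-\oint_{\partial D}d\Big(\tfrac12\ell_1\ell_2+\chi H_a\Big).
\]
Cut $\partial D$ at an upper point. Both $g_a$ and $H_a$ continue
analytically to this point, since $z>0$. The integral equals
\[
\tfrac12(g_0-g_1)\log z+H_0-H_1
=\tfrac12\log^2z+\Li_2(-z)+\Li_2(-1/z)=-\frac{\pi^2}6.
\]
Thus $\hat\gamma$ has integral $\frac1{24}\sum_{x\in\Delta}\mult_x$
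over the section, which is rational.
\end{proof}

That a focus-focus point contributes $\zeta(2)$ along the positive
real locus is known from \cite{AGIS20}.

%===========================================================
\section{Computation of the periods}

\subsection{Integration along the fibres}
We orient $X_t$ by the orientation of $B$ followed by that of the
vanishing torus. Up to a sign depending only on $n$, this is the
complex orientation.

\begin{lemma}\label{lem-av}
Let $V\subset U$ be a ball and let $g$ be holomorphic near
$\mu^{-1}(\overline V)$ in $\shX$. There is a function
$\av(g)\in\CC\{t\}$ such that
\[
\int_{X_t}\pi^*\nu\wedge g\Omega=(2\pi i)^n\av(g)\int_V\nu
\]
for all $n$-forms $\nu$ with compact support in $V$. Suppose the
reduction of $g$ modulo $I_\tau$ is given near $\mu^{-1}(x)$, for some
$x\in V\cap C\cap\Int\tau$, by an absolutely convergent series in
$R_x$. Then $\av(g)\equiv\CT(g)$ modulo $t^{k+1}$.
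\end{lemma}

\begin{proof}
The form $g\Omega$ is closed on $X_t$, so the integral depends only on
$\int_V\nu$. We may thus assume that $\nu$ is supported near an
interior point of a chamber $\fou$. There $(z_\fou,t)$ are coordinates
on $\shX$, and $\pi$ is homotopic to the projection along the compact
torus. Hence $(2\pi i)^n\av(g)$ is the integral of $g\Omega$ over a
torus $|z_\fou|=\mathrm{const}$. It is holomorphic in $t$.

By (W1), $\av(g)$ agrees modulo $t^{k+1}$ with the coefficient of
$z^0$ in the Laurent expansion of $g$ on $V(I_\sigma)$. Take
$\fou\ni x$. The monomials of $I_\tau$ with exponent zero are divisible
by $t^{k+1}$. So this coefficient can be computed modulo $I_\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}\label{subsec-proofA}
Differentiate \eqref{eq-global} on $X_t$. Modulo forms of type $(1,0)$,
\[
d\ell\equiv\lambda+G,\qquad
\lambda=\sum_{\fou'}d\chi_{\fou'}\otimes\omega_{\fou\fou'},\qquad
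G=\sum_{\fou'}d\chi_{\fou'}\otimes\ell_{\fou\fou'}.
\]
The form $\lambda$ is a closed form on $U$ representing $\omega$. Forms
of type $(1,0)$ are annihilated by $\Omega$. Hence, over $U^\circ$,
\[
\gamma\wedge\Omega=(2\pi i)^{-p}\sum_{j=0}^p
\frac{\lambda^{p-j}}{(p-j)!}\,\frac{G^j}{j!}\wedge\eta\wedge\Omega.
\]
Locally this is a sum of terms $\pi^*\nu\wedge g\Omega$, with $g$ a
product of components of the $\ell_{\fou\fou'}$. Apply
Lemma~\ref{lem-av}, using a further partition of unity. This replaces
$G^j/j!$ by $\mathbf J_j$ modulo $t^{k+1}$. The subdivision of the
chambers plays no role, since $\ell_{\fou\fou'}$ vanishes in $R_x$ for
two pieces of one original chamber. The integral over $U^\circ$ is
therefore congruent to
\begin{equation}\label{eq-outer}
(2\pi i)^{n-p}\sum_{j=0}^p\int_{U^\circ}
\frac{\lambda^{p-j}}{(p-j)!}\,\mathbf J_j\wedge\eta.
\end{equation}
If there are no boxes then $U^\circ=U$. Theorem~\ref{thm-A} now follows
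from Lemma~\ref{lem-local}, with $J_j$ the class of $\mathbf J_j$.
\qed

\subsection{The weight of a joint}\label{subsec-joint}
For a joint, $\Vol(\psi_x)$ is the signed area of the polygon with
sides $d_a\otimes\log f_{\fop_a}$. Computing it directly would require
writing all wall functions in one chart. The next lemma shows that
this is unnecessary. It is related to the dilogarithm identities for
loops in scattering diagrams \cite{Na21}.

\begin{lemma}\label{lem-joint}
In the notation of Theorem~\ref{thm-B},(1),
\[
\CT\Vol(\psi_x)=\frac12\sum_{a<b}\det(d_a,d_b)\CT(L_aL_b).
\]
\end{lemma}

\begin{proof}
Let $S\subset P_x$ be the monoid generated by the monomials of the
$f_{\fop_a}-1$. By (W2) it has no non-trivial units. Let $R$ be the
quotient of $\CC[S]$ by the monomials in $I_\tau$ and by a high power
of the maximal monomial ideal. Write $\fom$ for the maximal ideal of
$R$. Constant terms modulo $t^{k+1}$ can be computed in $R$. Let
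$P:R\to R$ be the projection to the monomials with exponent in
$\Lambda_\foj$.

An element $g\in\Lambda_\foj^\perp\otimes\fom$ defines the automorphism
$\phi_g:z^m\mapsto e^{\langle g,m\rangle}z^m$ of $R$. These elements
form a unipotent group with product $g*g'=g+\phi_g(g')$. Let $\shG$ be
the connected subgroup whose Lie algebra is spanned by the elements
$d\otimes z^mt^j$ with $\langle d,m\rangle=0$. We need two facts.

First, $P\circ\phi_g=P$ for $g\in\shG$. Indeed
$z^m\partial_d(z^{m'})=\langle d,m+m'\rangle z^{m+m'}$, which vanishes
if $m+m'\in\Lambda_\foj$.

Second, $P\det(X,Y)=\det(PX,PY)$ for $X,Y$ in the Lie algebra of
$\shG$. By bilinearity, take $X=d\otimes z^mt^j$ and
$Y=d'\otimes z^{m'}t^{j'}$. The only case to check is
$m+m'\in\Lambda_\foj$ with $m\notin\Lambda_\foj$. Then $d$ and $d'$
both lie in the line $\Lambda_\foj^\perp\cap m^\perp$, so
$\det(d,d')=0$.

Crossing $\fop_a$ is the time one map of the one-parameter subgroup of
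$\shG$ formed by the multiples of $d_a\otimes\log f_{\fop_a}$. By
consistency, translates of these arcs form a loop in $\shG$. As a loop
in $\Lambda_\foj^\perp\otimes\fom$ it is the polygon of slopes of
$\psi_x$. Since $\shG$ is simply connected, the loop bounds a disc
$g(s_1,s_2)$ in $\shG$. Its derivatives have the form
$\partial_1g=\phi_g(X)$ and $\partial_2g=\phi_g(Y)$, with $X,Y$ in the
Lie algebra. The two facts give
\[
P\Vol(\psi_x)=\iint P\det(\partial_1g,\partial_2g)
=\iint\det(\partial_1Pg,\partial_2Pg).
\]
The right-hand side is the signed area of the polygon with sides
$d_a\otimes L_a$. This area is $\frac12\sum_{a<b}\det(d_a,d_b)L_aL_b$.
Now take constant terms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-B}}\label{subsec-proofB}
The forms $\lambda$ and $\mathbf J_2$ vanish near the boxes and extend
by zero over them. Also $\mathbf J_1=0$. By the localization in
Lemma~\ref{lem-local} and by Lemma~\ref{lem-joint}, the expression
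\eqref{eq-outer} gives the term
$\frac12\langle\omega^2,\beta_\trop\rangle$ and the sum over the
joints.

Consider a box. The forms $\Psi(\xi')$ and $\Psi_0$ are holomorphic,
and each term of $d\theta$ has a holomorphic $1$-form as a factor. All
of these are annihilated by $\Omega$. By \eqref{eq-theta} and
\eqref{eq-Psi}, what remains is
\[
\Psi(\xi)\wedge\Omega
=-\mult_x\cdot H_a\,d\zeta\wedge d\chi\wedge\Omega,
\]
supported over the two strips. With our orientation of $D$, the form
$d\zeta\wedge d\chi$ has integral $-1$ over the left strip and $+1$
over the right strip. By Lemma~\ref{lem-av}, the box contributes
\[
(2\pi i)^{n-2}\mult_x\big(\av(H_0)-\av(H_1)\big).
\]

We compute modulo $t^{k+1}$, where $r$ is independent of $z$. On the
left, $\log(1+z')$ and $\Li_2(-z')$ involve only positive powers of
$z$. On the right, $\log(1+1/z')$ and $\Li_2(-1/z')$ involve only
negative powers. The function $ru$ is holomorphic on the whole
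polyannulus, so it has the same average on both sides. Hence
\[
\av(H_0)\equiv\av(ru),\qquad
\av(H_1)\equiv\av(ru)+\CT(r^2)-\tfrac12\CT(r^2).
\]
The difference is $-\frac12\CT(r^2)$, as claimed.

Finally, let $B$ be simple. Then all interior points of the
$(n-2)$-simplices of $\Delta$ are focus-focus points. Triangulate $B$
with $\Delta$ and the cells of $\P$ as subcomplexes. By Poincar\'e
duality for constructible sheaves \cite{Ru21}, a class in
$H_2(B,i_*\ext2\Lambda_\QQ)$ is given by a simplicial $(n-2)$-cocycle.
This is a cycle made of dual $2$-cells. It meets $\Delta$ transversely
in barycentres of $(n-2)$-simplices, and a small perturbation makes it
transverse to $\scrS_k$.
\qed

\subsection{Passing to all orders}
A generic tropical cycle is transverse to all $\scrS_k$ at once. By
(W5) the weights for different $k$ are compatible. So the right-hand
sides of Theorems~\ref{thm-A} and~\ref{thm-B} define a formal series
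$\Pi\in\CC[[t]][\log t]$.

\begin{corollary}\label{cor-exact}
Suppose $\shX$ is an extension of every order. Then the class $\beta$
constructed from $\scrS_k$ has period exactly $\Pi$ for all large $k$.
In particular $\Pi$ converges.
\end{corollary}

\begin{proof}
Let $\Pi_k$ be the period of this class. The $\Pi_k$ span a
finite-dimensional subspace of $\CC\{t\}[\log t]$, because
$H_n(X_t,\CC)$ has finite dimension. Reduction modulo $t^{k_0+1}$ is
injective on this subspace for some $k_0$. As $\Pi_k\equiv\Pi$ modulo
$t^{k+1}$, we get $\Pi_k=\Pi_{k_0}$ for $k\ge k_0$. Hence
$\Pi_{k_0}=\Pi$.
\end{proof}

%===========================================================
\section{Tropical cycles determine all periods of a threefold}
\label{sec-threefolds}

Let $n=3$, with $B$ simple and $X_0$ projective. We use three known
results.
\begin{enumerate}
\item
Every class in $H_1(B,i_*\Lambda_\QQ)$ is represented by a cycle in
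$B\setminus\Delta$ \cite[Theorem~0.8]{RS14}.
\item
The pairing of $H_1(B,i_*\Lambda_\QQ)$ with
$H^1(B,i_*\check\Lambda_\QQ)$ is perfect \cite{Ru21}.
\item
For small $t\ne0$ the fibre $X_t$ is smooth, and its third Betti number
is $\sum_q\dim H^q(B,i_*\ext{3-q}\Lambda_\QQ)$
\cite[\S\S2--4]{GS10}. In that reference $\Lambda$ and $\check\Lambda$
are interchanged.
\end{enumerate}
Let $h$ be the dimension of the spaces in (2). By Poincar\'e duality on
$B$, statement (3) gives $b_3(X_t)=2h+2$.

The class $\omega$ extends uniquely from $B_1$ to $B$. Indeed,
$B\setminus B_1$ consists of the vertices of the graph $\Delta$, and
these have valency $e=2$ or $e=3$. On the link of such a vertex,
$i_*\check\Lambda_\QQ$ has Euler characteristic $6-e$. Its $H^0$ and
$H^2$ have the dimensions of the monodromy invariants of
$\check\Lambda$ and of $\Lambda$. These also add up to $6-e$, so $H^1$
of the link vanishes.

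\begin{proof}[Proof of Theorem~\ref{thm-C}]
Choose tropical $1$-cycles $a_1,\ldots,a_h$ and tropical $2$-cycles
$b_1,\ldots,b_h$ representing dual bases. Put them in general position,
so that the boxes of each cycle miss all other cycles. Carry out
\S\ref{sec-lift} for all of them and a point, with the same $\ell$ and
with $k$ large. Call the lifts $\alpha_j$ and $\beta_j$, and let
$\alpha_0$ be the lift of the point. By Corollary~\ref{cor-exact},
\[
\int_{\alpha_0}\Omega=(2\pi i)^3,\qquad
\int_{\alpha_j}\Omega=(2\pi i)^2T_j,\qquad
\int_{\beta_j}\Omega=2\pi i\,\Pi_j,
\]
where $T_j=\langle\omega,a_j\rangle$ and
$\Pi_j=\frac12\omega^2b_j+J(b_j)$.

Intersection numbers are integrals of products of the forms
\eqref{eq-gamma}. Consider tropical cycles of dimensions $p$ and $p'$.
If $p+p'<3$ then $\eta\wedge\eta'=0$. If $p+p'>3$, the product for two
different cycles vanishes because $d\ell$ has only three components.
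If $p+p'=3$ we get $\pm\int_B\eta\wedge\eta'$, since
$d\ell_1\wedge d\ell_2\wedge d\ell_3$ has integral $(2\pi i)^3$ over a
torus fibre. Up to antisymmetry, the only non-zero intersection
numbers are thus $\alpha_j\cdot\beta_j=\epsilon$ for $j\ge1$, with a
common sign $\epsilon$.

The class $\alpha_0$ is non-zero, as its period is. Since $b_3=2h+2$,
there is a flat rational class $\beta_0$ completing our classes to a
symplectic basis, with $\alpha_0\cdot\beta_0=\epsilon$.

Now add a null-homologous tropical $2$-cycle $b$ to the collection. Its
lift is orthogonal to all $\alpha_j$ and to $\beta_1,\ldots,\beta_h$.
It is therefore a multiple of $\alpha_0$, and its period
$2\pi i\,J(b)$ is constant. As $J(b)$ is divisible by $t$, it
vanishes. Hence $J$ is defined on homology.

Put $\Pi_0=\int_{\beta_0}\Omega$ and $c=c_1(\varphi)=\partial\omega$.
Griffiths transversality gives
$\int\Omega\wedge\nabla_\partial\Omega=0$. In our basis this reads
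\[
-\partial\Pi_0=\sum_{j=1}^h(T_j\,\partial\Pi_j-\Pi_j\,\partial T_j).
\]
Since $\omega=\sum_jT_jb_j$, the right-hand side equals
\[
\tfrac12\omega^2c+(\partial J)(\omega)-J(c)
=\partial\Big(\tfrac16\omega^3+J(\omega)-2F\Big).
\]
This determines $\Pi_0$ up to a constant and proves the statement on
the space of periods.

Also $\int\Omega\wedge\nabla_\partial^2\Omega=0$. Differentiating gives
\[
\int\Omega\wedge\nabla_\partial^3\Omega
=-\int\nabla_\partial\Omega\wedge\nabla_\partial^2\Omega
=\pm(2\pi i)^3\sum_{j=1}^h\partial T_j\,\partial^2\Pi_j.
\]
The last sum is $c^3+\partial^2J(c)=c^3+\partial^3F$.
\end{proof}

%===========================================================
\section{Appendix: a momentum map with thin amoebas}

We prove Lemma~\ref{lem-mu} by rescaling a degenerate momentum map of
the kind used in \cite{RS20}.

Put $N_\tau=\Hom(\Lambda_\tau,\RR)$. The functions $\log|z^m|$ identify
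the quotient of $X_\tau$ by its compact torus with the tropical toric
variety $\overline N_\tau=\coprod_{\tau'\subset\tau}N_{\tau'}$. Glue
these spaces by the standard inclusions. The closures of the outer
normal cones, in $N_\tau$, of the faces $\tau'\subset\tau$ form a
regular cell decomposition of the result. Its cells are indexed by
pairs $\tau'\subset\tau$. The unions of the barycentric simplices of
the flags from $\tau'$ to $\tau$ form a regular cell decomposition of
$B$ with the same face poset. We identify the two spaces by a cellular
homeomorphism, so that $\Int\tau=N_\tau$.

By (W4), $\Delta\cap\rho$ is then the closure of the codimension one
skeleton of the normal fan of the Newton polytope of $f_\fob|_{t=0}$,
for $\fob\subset\rho$, together with the parts of $\Delta$ in
$\partial\rho$ coming from other cells.

\begin{proof}[Proof of Lemma~\ref{lem-mu}]
Let $\bar X_0$ be the space of orbits of the compact tori in $X_0$. It
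is also glued from the $\overline N_\tau$, but the inclusions are
composed with translations coming from the gluing data. The affine
open neighbourhood of a point stratum $X_v$ is equivariantly isomorphic
to the boundary of an affine toric variety. Hence there are vectors
$c_{v,\tau}\in N_\tau$, for $\tau\ni v$, such that the translations by
$c_{v,\tau}$ define a continuous map from the open star of $v$ in $B$
to $\bar X_0$.

Choose a partition of unity $(\vartheta_v)$ subordinate to these stars
that is Lipschitz on each $N_\tau$. One can pull back a piecewise
linear partition by the toric momentum maps. For $\varepsilon>0$,
define a continuous map $B\to\bar X_0$ by
\[
N_\tau\ni x\longmapsto
\frac x\varepsilon+\sum_v\vartheta_v(x)\,c_{v,\tau}.
\]
For small $\varepsilon$ it is bijective on each $N_\tau$, by the
contraction principle. It is then a homeomorphism, since $B$ is
compact. Its inverse defines $\mu$. For $x\in N_\tau$ and
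$m\in\Lambda_\tau$ we have
\begin{equation}\label{eq-scale}
\log|z^m|=\langle x,m\rangle/\varepsilon+O(1)
\quad\text{on }\mu^{-1}(x),
\end{equation}
uniformly in $x$ and $\varepsilon$.

Let $x\in C$ lie in a slab, and let $m$ be an exponent of
$f_\fob|_{t=0}-1$. As $x\notin\Delta$, we have $\langle x,m\rangle<0$,
where the value $-\infty$ is allowed. By compactness these numbers are
bounded away from $0$. So (1) follows from \eqref{eq-scale} for small
$\varepsilon$.

At the centre $x\in N_\rho$ of a box, $\langle x,e_1\rangle=0$, and
$\langle x,m\rangle<0$ for all exponents $m$ of $h|_{t=0}$. The strict
inequalities persist on a compact product neighbourhood of $x$ in
$N_\rho$. The projection from the open star of $\rho$ to $N_\rho$ is
continuous, so it maps a small box into the interior of this
neighbourhood. Dilating the neighbourhood by $1/\varepsilon$ gives the
polyannulus in (2), again by \eqref{eq-scale}.
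\end{proof}

\end{document}
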